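\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\uc}{\mathbb{S}^1}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Maximal core entropy on strata]
{Polynomials of maximal core entropy with prescribed critical multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Tiozzo asked for the maximum of the core entropy on each stratum
of the space of primitive majors, and for the polynomials that attain
it. We answer this question for all strata. With $s$ distinct critical
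points the maximum is $\log(s+1)$. We list the maximizers explicitly and
compute the Hausdorff dimension of the set they form. We also prove that
a degree $d$ polynomial with connected Julia set and $s$ distinct critical
points has biaccessibility dimension at most $\log(s+1)/\log d$, and that
the cases of equality correspond bijectively to the majors on our list.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{s:intro}

The Julia set of $z^2-2$ is the segment $[-2,2]$. The map has entropy
$\log 2$ on this segment, and all external rays but two land in pairs.
In both respects $-2$ is the extreme point of the Mandelbrot set
\cite{ds,za}. In this paper we find the polynomials that play the same
role when the degree and the multiplicities of the critical points are
prescribed.

All polynomials below are monic and centered, have degree $d\ge2$, and
have connected Julia sets. Let $B(f)\subset\uc=\mathbb R/\mathbb Z$ be
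the set of \emph{biaccessible angles} of $f$, i.e., of angles whose
external ray shares its landing point with another ray. By results of
Smirnov and Zdunik \cite{sm,zd}, the set $B(f)$ has measure zero unless
the Julia set $J(f)$ is an interval. Meerkamp and Schleicher \cite{ms}
proved, with the same exception, that the Hausdorff dimension
$\dim B(f)$ is less than $1$.

For postcritically finite $f$, Thurston defined the \emph{core entropy}
$h(f)$ as the entropy of $f$ on its Hubbard tree. It satisfies
\begin{equation}\label{e:hdim}
h(f)=\log d\cdot\dim B(f)
\end{equation}
(see \cite[Section 1.1]{gt}), and Gao \cite{g26} has recently shown that
the right-hand side is a continuous function of an arbitrary polynomial
$f$. Thurston also introduced a combinatorial parameter space on which
the core entropy can be computed \cite{th,g20}. Identify $\uc$ with the
boundary of the unit disk, and set $\si(x)=dx \bmod 1$.

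\begin{dfn}\label{d:pm}
A \emph{primitive major} (briefly, a \emph{major}) of degree $d$ is a
family $m=\{\ell_1,\dots,\ell_s\}$ of pairwise disjoint convex polygons
with vertices in $\uc$, such that $\ell_j$ has $d_j\ge2$ vertices, $\si$
sends all of them to one point $v_j$, and $\sum(d_j-1)=d-1$. A chord
counts as a polygon. The points $v_j$ are the \emph{critical values} of
$m$. The majors with a given unordered list of numbers $d_j$ form the
\emph{stratum} $\Pi(d_1,\dots,d_s)$ of the space $\PM(d)$ of all majors.
\end{dfn}

A stratum is an $s$-dimensional manifold with the critical values as
local coordinates, and we measure Hausdorff dimension in these
coordinates. Gao and Tiozzo \cite{gt} proved that the core entropy
extends to a continuous function $h$ on $\PM(d)$. They asked
\cite[Section 1.4]{gt}: \emph{``What is the maximum of core entropy on
each stratum? How many (and which) polynomials achieve the maximum?''}
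They noted that the maximum is $\log d$ on $\PM(d)$ and $\log2$ on
$\Pi(3)$. Kewarth \cite{ke} has recently described the maxima over all
of $\PM(d)$ and over the unicritical stratum $\Pi(d)$. These are the
cases $s=d-1$ and $s=1$ of our first theorem. To our knowledge, the
maximizers in the other strata have not been determined before.

\begin{thm}\label{t:majors}
Let $d_1\ge\dots\ge d_s\ge2$ and $\sum(d_j-1)=d-1$. The maximum of $h$ on
$\Pi(d_1,\dots,d_s)$ equals $\log(s+1)$. The set $\E$ of majors at which
it is attained is the disjoint union of
$$
(d-1)\sum_{(e_1,\dots,e_s)}\ \prod_{1<j<s}(e_j-1)
$$
blocks, where $(e_1,\dots,e_s)$ runs over the distinct rearrangements of
$(d_1,\dots,d_s)$. Each block is a finite set or a Cantor set, given
explicitly in Theorem~\ref{t:list}. Moreover,
$$
\dim\E=
\begin{cases}
\dfrac{s\log(d_1-1)}{\log d} & \text{if $s$ is odd},\\[3mm]
\dfrac{s\log\bigl((d_1-1)(d_2-1)\bigr)}{2\log d} & \text{if $s$ is even}.
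\end{cases}
\qquad
$$
Thus $\E$ has $d-1$ elements if all $d_j=2$, and is uncountable otherwise.
\end{thm}

Call a major with $s$ polygons \emph{extremal} if $h(m)=\log(s+1)$. The
inequality $h\le\log(s+1)$ is an easy count, and the substance of
Theorem~\ref{t:majors} is the case of equality. The reason why this case
can be described is that the polygons of an extremal major must form a
chain, while the critical orbits are confined to the holes at the two
ends of the chain. This becomes a condition on digits in base $d$.

In general, majors and polynomials do not determine one another. For
extremal majors they do. Say that $f$ \emph{realizes} $m$ if $J(f)$ is a
dendrite and, for every $j$, the rays at the vertices of $\ell_j$ land
at a common point.

\begin{thm}\label{t:poly}
Let $f$ have connected Julia set and exactly $s$ distinct critical
points, of local degrees $d_1,\dots,d_s$. Then
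$$\dim B(f)\le\frac{\log(s+1)}{\log d}.$$
Every $m\in\E$ is realized by a unique polynomial $f_m$, and $m\mapsto
f_m$ is a homeomorphism from $\E$ onto the set of polynomials with these
local degrees for which equality holds. The critical points of $f_m$ are
non-recurrent, and $f_m$ is postcritically finite if and only if the
vertices of $m$ are rational.
\end{thm}

No local connectivity is assumed here. By \eqref{e:hdim}, the
postcritically finite polynomials of maximal core entropy are exactly
the $f_m$ with rational $m\in\E$. The $d-1$ extremal polynomials for
$s=d-1$ are those conjugate to plus or minus the Chebyshev polynomial.
So Theorem~\ref{t:poly} contains the theorem of Meerkamp and Schleicher,
and gives its sharp form for each list of multiplicities.

Strata can be subdivided according to the mutual position of the
polygons. Two majors have the same \emph{shape} if an orientation
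preserving homeomorphism of $\uc$ takes one to the other. A \emph{hole}
of a polygon $\ell$ is a component of $\uc\sm\ell$, and $\ell$
\emph{separates} two points if they lie in different holes of $\ell$.
The \emph{depth} of a major is the largest number of its polygons that
separate one pair of points.

\begin{thm}\label{t:depth}
The maximum of $h$ over the majors of a given shape is $\log(D+1)$,
where $D$ is their depth.
\end{thm}

We recall this formula as a conjecture of Gao and Tiozzo, although it is
not part of the question quoted above; only its proof is claimed here.

\subsubsection*{Organization of the paper}
Section~\ref{s:prel} recalls the entropy algorithm and the facts about
external rays that we use. In Section~\ref{s:sat} we prove upper bounds
and a criterion for equality. Section~\ref{s:ext} lists the extremal
majors and contains the proofs of Theorems~\ref{t:majors}
and~\ref{t:depth}. Theorem~\ref{t:poly} is proven in
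Section~\ref{s:poly}.

\section{Preliminaries}\label{s:prel}

Circle arcs $(a,b)$ are positively oriented, and $\uc$ has length $1$.

\subsection{Regions of a major}

The components of the complement of $\bigcup\ell_j$ in the closed disk
are called the \emph{regions} of $m$. There are $d$ of them, and each
meets $\uc$ in open arcs of total length $1/d$
\cite[Section 3.1]{gt}. In particular, a hole that contains no vertices
of other polygons has length $1/d$.

Let $R$ be a region. Each component of $\uc\sm R$ is a closed arc whose
endpoints are vertices of one polygon adjacent to $R$. Hence
$\si|_{R\cap\uc}$ extends to a continuous monotone degree one map
$\pi_R:\uc\to\uc$ that is constant on these components. It follows that
the polygons adjacent to $R$ have distinct critical values, and that
$\si$ maps $R\cap\uc$ bijectively onto the complement of these values.
Thus a pair of angles containing no critical value has a unique
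\emph{pullback} to each region.

Let $X$ be the countable set of angles whose forward orbits contain a
vertex of $m$. The \emph{itinerary} of $\alpha\notin X$ is the sequence
of regions containing $\alpha,\si(\alpha),\dots$. An \emph{$m$-leaf} is
a pair of distinct angles outside $X$ with the same itinerary. The image
of an $m$-leaf is an $m$-leaf.

\subsection{The entropy algorithm}

Let $x,y\in\uc$. List the polygons separating $x$ and $y$ in their order
from $x$ to $y$, and let $w_1,\dots,w_r$ be their critical values
($r=0$ is allowed). Set $w_0=\si(x)$ and $w_{r+1}=\si(y)$. The
\emph{successors} of $\{x,y\}$ are the $r+1$ pairs $\{w_i,w_{i+1}\}$,
$0\le i\le r$, counted with multiplicity.

The directed graph $\Gamma_m$ of \cite{gt} records this rule formally.
Its vertices are the unordered pairs of symbols $(\ell,k)$, where
$\ell\in m$ and $k\ge1$; such a symbol stands for the point
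$\si^k(\ell\cap\uc)$. From each vertex there is one edge to each
successor. Here $w_0$ and $w_{r+1}$ are represented by raising the index
$k$ by one, and $w_1,\dots,w_r$ by the symbols $(\ell,1)$ of the
separating polygons. If $Z_n$ is the number of closed paths of length
$n$ in $\Gamma_m$, then the function constructed in \cite{gt} is
$$h(m)=\limsup_{n\to\infty}\frac1n\log^+Z_n.$$

\subsection{External rays}

A \emph{leaf of $f$} is a pair of distinct angles whose rays land at the
same point. The union of the two rays and this point is a \emph{ray
pair}. If a ray lands at $z$ and $f(z')=z$, then the number of preimages
of this ray that land at $z'$ equals the local degree of $f$ at $z'$. If
$J(f)$ is locally connected, then all rays land, and the landing map
$\ga:\uc\to J(f)$ is continuous and onto. In this case every cutpoint of
$J(f)$ is the landing point of a leaf. We also need the following
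results.

\smallskip\noindent
(R1) A periodic ray lands at a repelling or parabolic periodic point,
and only finitely many rays land there \cite[\S18]{mi}.

\smallskip\noindent
(R2) Suppose that a rational ray of $f$ lands at a point whose orbit
contains no critical point and ends in a repelling cycle. Then the
landing point of the ray with this angle is continuous, as a function of
the polynomial, at $f$ \cite[Proposition 8.5]{dh}.

\smallskip\noindent
(R3) A major all of whose vertices are rational and not periodic is
realized by a postcritically finite polynomial \cite{bfh}; see also
\cite{ki}.

\smallskip\noindent
(R4) If all critical points of $f$ lie in $J(f)$ and are non-recurrent,
then $f$ has no bounded Fatou components \cite{ma}, and its basin of
infinity is a John domain \cite{cjy}. Hence $J(f)$ is a dendrite, and
every homeomorphism of the sphere that is conformal off $J(f)$ is a
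M\"obius map \cite{jo}.

\smallskip\noindent
(R5) If $J(f)$ is a dendrite, then every non-degenerate arc in $J(f)$
contains a point whose orbit contains a critical point
\cite[Lemma 3.3]{bopt}.

\smallskip
Since a locally injective path in a dendrite is injective, in the
situation of (R5) the map $f$ is injective on every arc in $J(f)$ with
no critical points in its interior.

\section{Saturated pairs}\label{s:sat}

In this section $m$ is a major with $s$ polygons and of depth $D$, so
that $1\le D\le s$. Let $M_n(x,y)$ be the number of $n$-th successors of
$\{x,y\}$, counted with multiplicity, and let $M_n$ be its maximum over
all $x,y\in\uc$. Since $M_{n+k}\le M_nM_k$, the limit
$$\rho(m)=\lim M_n^{1/n}=\inf M_n^{1/n}$$
exists. Call a pair \emph{saturated} if it and each of its iterated
successors is separated by $D$ polygons.

\begin{lem}\label{l:sat}
We have $h(m)\le\log\rho(m)\le\log(D+1)$. If there is a saturated pair,
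then $h(m)=\log(D+1)$. If there is none, then $\rho(m)<D+1$.
\end{lem}

\begin{proof}
Clearly $\rho(m)\le M_1=D+1$. We bound $Z_n$ as in \cite{ti,gt}. If the
target of an edge contains $(\ell,k)$ with $k\ge2$, then its source
contains $(\ell,k-1)$. So if a vertex on a closed path of length $n$
contained $(\ell,k)$ with $k>2n$, it would also contain $(\ell,k-n)$ and
$(\ell,k-2n)$, which is impossible. Hence $Z_n\le(2ns)^2M_n$ and
$h(m)\le\log\rho(m)$.

Let $F$ be the finite set of vertices of the form
$\{(\ell,2),(\ell',1)\}$; we use the same letter for the pairs they
represent. A separated pair has a successor containing a critical value
$v$. If this successor is separated too, it has a successor
$\{\si(v),v'\}$, where $v'$ is a critical value. Thus every pair with
$M_2(x,y)=(D+1)^2$ has a second successor in $F$. The same holds for
vertices of $\Gamma_m$.

Suppose that no pair is saturated. As $F$ is finite, there is $k$ with
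$M_k(x,y)<(D+1)^k$ for all pairs in $F$. By the previous paragraph,
$M_{k+2}(x,y)\le(D+1)^{k+2}-1$ for all $x,y\in\uc$. Hence $\rho(m)<D+1$.

Suppose that there is a saturated pair. Then some vertex in $F$ is
saturated. Start a random walk on $\Gamma_m$ at this vertex, choosing
each of the $D+1$ outgoing edges with equal probability. From each vertex
that it visits, the walk is in $F$ two steps later with probability at
least $(D+1)^{-2}$. So the expected number of visits to some saturated
vertex of $F$ is infinite, and it remains infinite if the walk starts at
that vertex. This gives $\sum Z_n(D+1)^{-n}=\infty$, whence
$h(m)\ge\log(D+1)$.
\end{proof}

In particular, the following are equivalent: $m$ is extremal;
$\rho(m)=s+1$; the depth of $m$ is $s$ and there is a saturated pair.

Next we estimate dimension by counting itineraries, as is done in
\cite{bs,ms,g26}.

\begin{lem}\label{l:dim}
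{\rm(1)} The angles with a given itinerary form a set of dimension zero.

{\rm(2)} The angles that belong to $m$-leaves form a set of dimension at
most $\log\rho(m)/\log d$.
\end{lem}

\begin{proof}
For each region $R$, the inverse of $\si|_{R\cap\uc}$ divides lengths by
$d$, and is defined and continuous off at most $s$ points. By induction,
the angles whose itineraries begin with $n$ given regions lie in at most
$sn$ arcs of total length $d^{-n}$. This proves (1).

Say that an $m$-leaf $\la$ \emph{crosses} $\{x,y\}$ if $x$ and $y$ lie in
different components of $\uc\sm\la$. Suppose that it does, and that $r$
polygons separate $x$ and $y$. Removing all polygons from the chord
$\ol{xy}$ leaves $r+1$ segments, which we number $0,\dots,r$ from $x$ to
$y$. The chord spanned by $\la$ meets one of them, say the $i$-th, and
lies in the same region $R$ as this segment.

We claim that $\pi_R(x)=w_i$. If $i\ge1$, then $x$ lies behind the edge
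that $R$ shares with the $i$-th separating polygon. If $i=0$, then $x$
either lies in $R$ or is a vertex of a polygon adjacent to $R$, so that
$\pi_R(x)=\si(x)$. This proves the claim, and likewise
$\pi_R(y)=w_{i+1}$. The map $\pi_R$ is monotone and does not identify a
point of $R$ with any other point. Therefore $\si(\la)$ crosses the
$i$-th successor of $\{x,y\}$.

Repeating this, we assign to $\la$ a sequence of $n$ consecutive
successors, and this sequence determines the first $n$ terms of the
itinerary of $\la$. So the angles of all $m$-leaves crossing $\{x,y\}$
lie in at most $snM_n$ arcs of length at most $d^{-n}$. Every $m$-leaf
crosses a pair of rational angles, and (2) follows.
\end{proof}

\section{Extremal majors}\label{s:ext}

\subsection{Alternating chains}

A \emph{marking} of a major $m$ with $s\ge2$ polygons is a numbering of
the polygons such that $\ell_j$ separates $\ell_i$ from $\ell_k$
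whenever $i<j<k$. Such a major has either no markings or two, which are
reverse to each other. Given a marking, let $A_0$ be the open arc
complementary to the closure of the hole of $\ell_1$ that contains the
vertices of the other polygons. Define $A_1$ in the same way using
$\ell_s$. If $s=1$, a marking is a choice of a hole $A_1$ of $\ell_1$,
and we set $A_0=\uc\sm\ol{A_1}$.

In both cases $A_0\cap A_1=\varnothing$. The holes of $\ell_1$ in $A_0$
and the holes of $\ell_s$ in $A_1$ are called \emph{end holes}; they have
length $1/d$. If $\ell_j$ has $e_j$ vertices, then the number $n_i$ of
end holes in $A_i$ is given by
\begin{equation}\label{e:n}
n_0=e_1-1,\qquad n_1=e_s-1\ \text{ if } s\ge2,\qquad n_1=1\ \text{ if } s=1.
\end{equation}

Choose a \emph{sign} $\e\in\{0,1\}$, with $\e=0$ if $s=1$. For
$k\in\mathbb Z$ let $\e_k\in\{0,1\}$ be $\e+k \bmod 2$. Define
$\tau(0)=\e_0$ and $\tau(1)=\e_{s+1}$, and set
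$$
K_i=\{x:\ \si^n(x)\in A_{\tau^n(i)}\text{ for all }n\ge0\},\qquad
K=K_0\cup K_1.
$$
Thus $\si(K_i)\subset K_{\tau(i)}$.

\begin{dfn}
A marked major is \emph{alternating} if, for some sign,
$v_j\in K_{\e_j}$ for all $j$. The sign is then determined by the
position of $v_1$.
\end{dfn}

\begin{lem}\label{l:alt}
A major is extremal if and only if it has an alternating marking. In
this case $K$ contains no vertices, and all pairs $\{x,y\}$ with
$x\in K_0$, $y\in K_1$ are saturated. An extremal major has two
alternating markings if $s\ge2$, and one if $s=1$.
\end{lem}

\begin{proof}
Suppose that a marking is alternating. Then $K_0$ and $K_1$ are
non-empty. Since $v_1\in A_{1-\tau(0)}$ and $v_s\in A_{1-\tau(1)}$, the
set $K$ contains no vertices. So any $x\in K_0$ and $y\in K_1$ are
separated by all $s$ polygons. The points $\si(x),v_1,\dots,v_s,\si(y)$
lie alternately in $K_0$ and $K_1$, so every successor of $\{x,y\}$ is a
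pair of the same kind. Hence these pairs are saturated, and $m$ is
extremal.

Conversely, let $m$ be extremal and $s\ge2$. A saturated pair is
separated by all the polygons, so $m$ has markings; fix either one.
Every saturated pair consists of a point $x\in A_0$ and a point
$y\in A_1$. Applying this to its successors, we see that
$\si(x),v_1,\dots,v_s,\si(y)$ lie alternately in $A_0$ and $A_1$. Choose
$\e$ so that $v_1\in A_{\e_1}$, and let $P$ be the union of all saturated
pairs. Then $v_j\in P\cap A_{\e_j}$ and
$\si(P\cap A_i)\subset P\cap A_{\tau(i)}$. Hence $v_j\in K_{\e_j}$.

Finally, let $m$ be extremal and $s=1$. Taking successors of a saturated
pair, we find that $\{v_1,\si^n(v_1)\}$ is saturated for all $n\ge1$. So
$v_1$ lies in a hole $A_1$, and its images lie in the other holes. This
marking is alternating. It is the only one, as $A_1$ must contain $v_1$.
\end{proof}

The sets $K_i$ are translates of the sets
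$$
C_i=\Bigl\{\sum_{k\ge1}\kappa_kd^{-k}:\ \kappa_k\in\mathbb Z,\
0\le\kappa_k<n_{\tau^{k-1}(i)}\Bigr\}.
$$
Put $b_i=\max C_i$.

\begin{lem}\label{l:digits}
For an alternating major there are unique points $x_i\in K_i$ whose
orbits visit only the first end holes of $A_0$ and $A_1$. We have
$\si(x_i)=x_{\tau(i)}$ and $K_i=x_i+C_i$, and the arc
$I_i=[x_i,x_i+b_i]$ lies in $A_i$.
\end{lem}

\begin{proof}
An end hole in $A_i$ maps bijectively onto the circle minus a point of
$A_{1-\tau(i)}$. So it contains the image of a unique affine inverse
branch of $\si$ defined on $\ol{A_{\tau(i)}}$. These $n_i$ branches are
obtained from the first one by adding $\kappa/d$, $0\le\kappa<n_i$. As
they are contractions, points of $K_i$ correspond bijectively to
sequences of branches. The point with the sequence $(\kappa_k)$ lies in
$A_i$ at distance $\sum\kappa_kd^{-k}$ after the point with the zero
sequence.
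\end{proof}

\subsection{The list of extremal majors}

Fix $\e\in\{0,1\}$, and let $x_0\ne x_1$ be any angles with
$\si(x_0)=x_\e$. Let $L_0$ and $L_1=1-L_0$ be the lengths of $(x_0,x_1)$
and $(x_1,x_0)$. Choose a lift $\xi_0\in\mathbb R$ of $x_0$ and define
$\xi_k$, $k\in\mathbb Z$, by
$$\xi_{k+1}=\xi_k+L_{\e_k}/d.$$
Then $\si(\xi_k)=x_{\e_k}$ and $\xi_{k+2}=\xi_k+1/d$, so the $\xi_k$ list
all preimages of $x_0$ and $x_1$ in circular order. Say that $(x_0,x_1)$
has \emph{type} $(\e,N)$ if $\xi_N=\xi_0+L_0$.

\begin{lem}\label{l:type}
If $2\le N\le2d-2$, then there are exactly $d-1$ pairs of type $(\e,N)$.
They are given by $(d-1)x_0=\e L_0 \bmod 1$ and $x_1=x_0+L_0$, where
$$
L_0=
\begin{cases}
N/(2d) & \text{if $N$ is even},\\
(N-1)/(2d-2) & \text{if $N$ is odd and $\e=0$},\\
(N+1)/(2d+2) & \text{if $N$ is odd and $\e=1$}.
\end{cases}
$$
\end{lem}

\begin{proof}
The equation $\xi_N=\xi_0+L_0$ reads $dL_0=N/2$ for even $N$, and
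$dL_0=(N-1)/2+L_\e$ for odd $N$. Its solution is as stated and lies in
$(0,1)$. The condition on $x_0$ says that $\si(x_0)=x_\e$.
\end{proof}

\begin{dfn}\label{d:scheme}
A \emph{scheme} for $\Pi(d_1,\dots,d_s)$ consists of a rearrangement
$(e_1,\dots,e_s)$ of $(d_1,\dots,d_s)$, integers $0\le a_j\le e_j-2$ for
$1<j<s$, a sign $\e$, and a pair $(x_0,x_1)$ of type $(\e,N)$, where
$$N=2n_0+s-1+2\sum_{1<j<s}a_j$$
and $n_0,n_1$ are given by \eqref{e:n}.
\end{dfn}

Since $d=n_0+n_1+s-1+\sum_{1<j<s}(e_j-2)$, we have
\begin{equation}\label{e:N}
2n_0\le N\le2d-2n_1,
\end{equation}
so Lemma~\ref{l:type} applies. Also, $\e_N=\e_{s+1}=\tau(1)$. To a scheme
we attach the word
\begin{multline*}
W=1^{e_1}\,2^{a_2+1}\cdots(s-1)^{a_{s-1}+1}\,s^{e_s}\\
(s-1)^{e_{s-1}-1-a_{s-1}}\cdots2^{e_2-1-a_2}
\end{multline*}
in the letters $1,\dots,s$, where exponents denote repetition. If $s=1$,
then $W=1^d$. Give the first letter the \emph{index} $-1$. In passing to
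the next letter, raise the index by $2$ if the letter is repeated, and by
$1$ otherwise. Then the indices of the letter $j$ are congruent to $j$
modulo $2$. Going once around the cyclic word raises the index by $2d$.

\begin{thm}\label{t:list}
Given a scheme and a point
$t=(t_1,\dots,t_s)\in C_{\e_1}\times\dots\times C_{\e_s}$, let $\ell_j$
be the polygon with vertices
$$\xi_k+t_j/d,\qquad k\text{ an index of the letter }j.$$
These polygons form an alternating marked major $m(t)$. Every
alternating marked major arises in this way from exactly one scheme and
exactly one $t$.
\end{thm}

\begin{proof}
All digits of points of $C_i$ are at most $d-2$, so $b_i<1$. Hence
$db_i=n_i-1+b_{\tau(i)}<n_i$. By \eqref{e:N}, $L_0=\xi_N-\xi_0\ge n_0/d$
and $L_1=\xi_{2d}-\xi_N\ge n_1/d$. Thus $b_i<L_i$, and the vertex with
index $k$ lies in $[\xi_k,\xi_{k+1})$. Consequently the vertices occur on
the circle in the order given by $W$. So the polygons form a marked major
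with $v_j=x_{\e_j}+t_j$. The endpoints of $A_0$ have indices $-1$ and
$2n_0-1$, and those of $A_1$ have indices $N-1$ and $N+2n_1-1$ (for $s=1$
this defines the marking).

It follows that $A_0\supset[\xi_0,\xi_{2n_0-1})$ and
$A_1\supset[\xi_N,\xi_{N+2n_1-1})$. That is, $A_i$ contains the half-open
arc which starts at $x_i$ and has length
$$(n_i-1+L_{\tau(i)})/d>(n_i-1+b_{\tau(i)})/d=b_i.$$
Hence $x_i+C_i\subset A_i$. Since $\si(x_i)=x_{\tau(i)}$, the map $\si$
takes $x_i+C_i$ into $x_{\tau(i)}+C_{\tau(i)}$. So $x_i+C_i\subset K_i$,
and $m(t)$ is alternating. Moreover, $x_i$ lies in the first end hole of
$A_i$, so $x_0$ and $x_1$ are the points of Lemma~\ref{l:digits}. Thus
the marked major determines the scheme and $t$.

Conversely, take an alternating marked major. Its vertices, read from the
initial point of $A_0$, spell a word of the form $W$; this defines the
numbers $e_j$ and $a_j$. Let $x_0,x_1$ be as in Lemma~\ref{l:digits}, and
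define $L_i$ and $\xi_k$ from them. We have $v_j=x_{\e_j}+t_j$ with
$t_j\in C_{\e_j}$, and $t_j<L_{\e_j}$ because $I_0\cap I_1=\varnothing$.
So each vertex of $\ell_j$ has the form
$\xi_k+t_j/d\in[\xi_k,\xi_{k+1})$ with $k\equiv j \pmod 2$.

Consider two vertices that are consecutive on the circle. If they belong
to the same polygon, the arc between them has length $1/d$, and $k$ grows
by $2$. Otherwise they belong to neighboring polygons and the arc is
shorter than $1/d$, so $k$ grows by $1$. Next, $\xi_0+L_0=\xi_{N'}$ for
some $N'\equiv s+1 \pmod 2$, because $\si(x_1)=x_{\tau(1)}$. As $x_i$ lies
in the first end hole of $A_i$, the initial points of $A_0$ and $A_1$
have $k=-1$ and $k=N'-1$. Therefore the numbers $k$ are the indices of
$W$, and $N'=N$. So the major is $m(t)$.
\end{proof}

\begin{example}
Consider the quartic stratum $\Pi(3,2)$. Take $(e_1,e_2)=(3,2)$, $\e=0$
and $x_0=0$. Then $N=5$ and $x_1=\frac23$. We obtain the majors with
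vertex sets
$$\Bigl\{\frac{11}{12},\frac16,\frac5{12}\Bigr\},\qquad
\Bigl\{\frac{2+t}4,\frac{3+t}4\Bigr\},$$
where $t\in[0,1)$ has only the digits $0$ and $1$ in base $4$. They all
have entropy $\log3$. This is one of the six blocks of the stratum.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:majors}]
By Lemma~\ref{l:sat}, $h\le\log(s+1)$ on the stratum. By
Lemma~\ref{l:alt} and Theorem~\ref{t:list}, equality holds exactly for
the majors $m(t)$. Define a \emph{block} as the set of majors given by
one scheme, with the markings forgotten.

For $s=1$ there are $d-1$ schemes, and their blocks are disjoint. For
$s\ge2$ there are $2(d-1)\sum\prod_{1<j<s}(e_j-1)$ schemes. Reversing the
marking of $m(t)$ exchanges $K_0$ with $K_1$ and $x_0$ with $x_1$. It
does not change the number $t_j$ attached to a given polygon. Thus the
unmarked major $m(t)$ determines the unmarked major $m(0)$. The two
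markings of $m(0)$ give two different schemes with the same block. So
distinct blocks are disjoint, and there are half as many blocks as
schemes.

In the coordinates $v_j$ a block is a translate of $\prod_jC_{\e_j}$,
which is finite or a Cantor set. The vectors of digits allowed at the
$k$-th place, $k\ge2$, depend only on the parity of $k$. If $s$ is odd,
then $\tau\equiv\e$, and there are $n_\e^{2s}$ choices for two
consecutive places. If $s$ is even, then $\tau$ is a bijection and half
of the numbers $\e_1,\dots,\e_s$ are zero, so there are $(n_0n_1)^s$
choices. Hence the block is a finite union of copies of a self-similar
set with ratio $d^{-2}$ and with this many disjoint pieces. Its dimension
is $s\log n_\e/\log d$ or $s\log(n_0n_1)/(2\log d)$, respectively. It
remains to maximize over the schemes.
\end{proof}

\subsection{Majors of a given shape}

By a \emph{lift} of an orientation preserving circle homeomorphism $\psi$
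we mean a homeomorphism $\tilde\psi$ with
$\si\circ\tilde\psi=\psi\circ\si$. Lifts take majors to majors.

\begin{proof}[Proof of Theorem~\ref{t:depth}]
By Lemma~\ref{l:sat} it suffices to find a major of the given shape with
a saturated pair. Start with any major of this shape. Let
$\ell_1,\dots,\ell_D$, in this order, separate some pair of points.
Consecutive polygons are adjacent to a common region, so
$v_j\ne v_{j+1}$.

For $j=2,\dots,D-1$ in turn, choose $\psi$ with $\psi(v_j)=v_j$ and
$\psi(v_{j+1})=v_{j-1}$. Let $\tilde\psi$ be the lift that fixes the
preimages of $v_j$. Apply $\tilde\psi$ on the hole of $\ell_j$ containing
the vertices of $\ell_{j+1}$, and the identity elsewhere. In the end we
get a major of the same shape with $v_j=p_{j\bmod2}$ for $1\le j\le D$,
where $p_0\ne p_1$. (If $D=1$, choose any $p_0\ne v_1$.)

Let $H_0$ and $H_1$ be the holes of $\ell_1$ and $\ell_D$ that contain
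the two separated points. By maximality of $D$ they contain no vertices,
so they have length $1/d$. Let $\eta_0\in H_0$ be the preimage of $p_0$,
and let $\eta_1\in H_1$ be the preimage of $p_{(D+1)\bmod2}$. Number the
preimages of $p_0$ and $p_1$ by $0,\dots,2d-1$ in circular order,
starting at $\eta_0$, and let $N$ be the number of $\eta_1$. Then
$N\equiv D+1\pmod2$. The endpoints of $H_0$ have numbers $1$ and $2d-1$,
so $2\le N\le2d-2$.

Take a pair $(x_0,x_1)$ of type $(0,N)$. Choose $\psi$ with
$\psi(p_i)=x_i$, and its lift with $\tilde\psi(\eta_0)=x_0$. Then
$\tilde\psi(\eta_1)=\xi_N=x_1$. In the image of our major under
$\tilde\psi$, the pair $\{x_0,x_1\}$ is separated by $D$ polygons, and
all its successors equal $\{x_0,x_1\}$. So it is saturated.
\end{proof}

\section{Extremal polynomials}\label{s:poly}

\subsection{Compatible majors}

Call a major \emph{compatible} with $f$ if none of its polygons separates
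two angles whose rays land at a common non-critical point.

\begin{lem}\label{l:comp}
Let $f$ have $s$ distinct critical points, of local degrees
$d_1,\dots,d_s$. Then $f$ is compatible with a major that either lies in
$\Pi(d_1,\dots,d_s)$ or has fewer than $s$ polygons.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of leaves of $f$ that land at non-critical
points. Choose finite sets $\Lambda_1\subset\Lambda_2\subset\dots$ whose
union is dense in $\Lambda$. Fix $k$, and let $T$ be the image under $f$
of the union of the ray pairs of $\Lambda_k$. It is a finite union of
rays and their landing points, and every component of $\mathbb C\sm T$
contains the rays from some open arc of angles. Hence we can join the
critical values of $f$ to infinity by pairwise disjoint arcs that end
along external rays and meet $T$ at most in their initial points.

At a critical point $c$ of local degree $d_j$, the $d_j$ lifts of the arc
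from $f(c)$ form a star. Its legs end along $d_j$ rays with a common
image. These stars are disjoint from one another and from the ray pairs
of $\Lambda_k$. So their angles define a major
$m_k\in\Pi(d_1,\dots,d_s)$ whose polygons are disjoint from the chords
spanned by the leaves in $\Lambda_k$.

Pass to a subsequence along which the polygons converge. The limit
polygons have the same numbers of vertices, but they may touch at
vertices. The convex hulls of the components of their union form a major
$m$ \cite[Sections 3.1, 3.2]{gt}. It has fewer than $s$ polygons unless
it lies in $\Pi(d_1,\dots,d_s)$.

Suppose that a polygon of $m$ separates the angles of $\la\in\Lambda$.
These angles are not vertices, so by connectedness one of the limit
polygons separates them. This is an open condition. Hence, for large $k$,
a polygon of $m_k$ separates the angles of a leaf in $\Lambda_k$, a
contradiction.
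\end{proof}

Let $m$ be compatible with $f$. Let $Y$ be the countable set of points of
$J(f)$ whose grand orbit contains a critical point, a periodic point, or
the landing point of a ray at a vertex of $m$. Call a leaf of $f$
\emph{generic} if it lands outside $Y$.

\begin{lem}\label{l:generic}
Generic leaves are $m$-leaves and contain no critical values of $m$.
Their images and pullbacks are generic leaves. The angles of rays landing
in $Y$ form a set of dimension zero. In particular,
$\dim B(f)\le\log\rho(m)/\log d$.
\end{lem}

\begin{proof}
The image of a generic leaf is a generic leaf, and its angles lie outside
the grand orbits of the vertices. By compatibility, generic leaves are
$m$-leaves. If $\{\alpha,\beta\}$ is generic and $\si(\alpha')=\alpha$,
then some preimage $\beta'$ of $\beta$ forms a leaf with $\alpha'$. This
leaf is generic and hence lies in one region. So it is the pullback of
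$\{\alpha,\beta\}$ to the region of $\alpha'$.

Critical points in $J(f)$ are not periodic. So every $z\in Y$ has an
image $z'$ whose orbit contains no critical points. By compatibility, all
angles outside $X$ whose rays land at $z'$ have the same itinerary. The
remaining claims now follow from Lemma~\ref{l:dim}.
\end{proof}

\subsection{Central leaves}\label{ss:central}

In this subsection and the next one, $m$ is an extremal major with a
fixed alternating marking. Call a pair of angles \emph{central} if it has
one point in each of the two components of $\uc\sm(I_0\cup I_1)$. The
orbits of the critical values lie in $K\subset I_0\cup I_1$. Hence all
iterated pullbacks of a central pair are defined.

Let $\mu$ be central, and let $U^i$ be the component of $\uc\sm\mu$ that
contains $I_i$. For $x\in K_i$ let $U_n(x)$ be the component of
$\si^{-n}(U^{\tau^n(i)})$ that contains $x$. Its length is less than
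$d^{-n}$.

For $n\ge1$, \emph{the closure of $U_n(x)$ lies in the end hole $H$
containing $x$, and its endpoints form an iterated pullback of $\mu$}.
Indeed, the only point not in $\si(H)$ belongs to $I_{1-\tau(i)}$. The
closure of $U_{n-1}(\si(x))$ misses this point: for $n=1$ because $\mu$
is central, and for $n>1$ because by induction it lies in $A_{\tau(i)}$.
So this closed arc pulls back into $H$.

\begin{prop}\label{p:central}
Suppose that a central pair $\mu$ and all its iterated pullbacks are
leaves of $f$. Suppose also that the landing point $z$ of $\mu$ is not in
the orbit of a critical value of $f$, and that only finitely many
iterated pullbacks of $\mu$ land at $z$. Then the following holds.
\begin{enumerate}
\item Each ray with angle in $K$ lands, and no other ray lands at the
same point.
\item The polynomial $f$ has exactly $s$ critical points $c_1,\dots,c_s$.
The local degree at $c_j$ is $e_j$, and the rays landing at $c_j$ are
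exactly those at the vertices of $\ell_j$.
\item The critical points are non-recurrent, and $f$ realizes $m$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $G$ be the Green function of $f$. The ray pair of $\mu$ cuts the
disk $\{G<1\}$ into Jordan domains $P^0$ and $P^1$, where $P^i$ meets the
rays with angles in $U^i$. The preimage of this ray pair under $f^n$
consists of $d^n$ disjoint ray pairs, namely those of the $n$-th
pullbacks of $\mu$. For $x\in K_i$, one of these pullbacks bounds
$U_n(x)$, and none has an angle in $U_n(x)$. Let $P_n(x)$ be the part of
$\{G<d^{-n}\}$ cut off by this ray pair on the side of $U_n(x)$. Then
$P_n(x)$ is a component of $f^{-n}(P^{\tau^n(i)})$. Since $\si^n$ is
injective on $U_n(x)$, the map $f^n:P_n(x)\to P^{\tau^n(i)}$ has degree
one.

Choose $q\ge1$ so large that, for $i=0,1$ and all $x\in K_i$, the closure
of $U_q(x)$ lies in $U^i$ and the pair bounding $U_q(x)$ does not land at
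$z$. Then $\ol{P_q(x)}\subset P^i$. So the finitely many inverse branches
$P^{\tau^q(i)}\to P_q(x)$ of $f^q$ uniformly contract the hyperbolic
metrics of $P^0$ and $P^1$. Hence
$\ol{P_{(k+1)q}(x)}\subset P_{kq}(x)$, and these domains shrink to a
point $\ph(x)$ as $k\to\infty$, uniformly in $x$. The ray at $x$ lands at
$\ph(x)$. Any ray landing there has its angle in every $U_{kq}(x)$, so
its angle is $x$.

(2) Let $P=P_{kq}(v_j)$. The components of $f^{-1}(P)$ are among the
pieces into which the disk $\{G<d^{-kq-1}\}$ is cut by the ray pairs of
the $d$ pullbacks of the pair bounding $U_{kq}(v_j)$. A pullback lies in
a region, so all vertices of $\ell_j$ are on one side of it. Hence the
rays at these vertices end in one component of $f^{-1}(P)$. As
$k\to\infty$, the diameters of the components of $f^{-1}(P)$ tend to
zero. So these rays land at one point $c_j$, and $f(c_j)=\ph(v_j)$.

The local degree at $c_j$ is at least the sum of the $e_i$ over all $i$
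with $c_i=c_j$. Since $\sum(e_j-1)=d-1$, the points $c_j$ are distinct,
have local degrees $e_j$, and are the only critical points. By (1),
exactly $e_j$ rays land at $c_j$.

(3) The map $\ph$ is continuous, so $\ph(K)$ is a compact forward
invariant set containing the critical values. It contains no critical
points, because $f^q$ is univalent on each $P_q(x)$. So the critical
points are non-recurrent, and $J(f)$ is a dendrite by (R4).
\end{proof}

\begin{lem}\label{l:onegen}
Suppose that $m$ is compatible with $f$ and that $f$ has a generic leaf.
Then the conclusions of Proposition~\ref{p:central} hold.
\end{lem}

\begin{proof}
A generic leaf lands at a point that is neither periodic nor
postcritical. So by Lemma~\ref{l:generic} it suffices to find a central
generic leaf. Let $\la$ be generic and put $\la_n=\si^n(\la)$. We may
assume that no $\la_n$ is central. Say that a leaf \emph{splits} $K$ if
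both open arcs that it bounds meet $K$.

Suppose that no $\la_n$ splits $K$. Then $\la_n$ bounds an open arc $H_n$
disjoint from $K$, while the other open arc contains all critical values.
Therefore the pullback of $H_{n+1}$ to the region of $\la_n$ is a single
arc bounded by $\la_n$. It is disjoint from $K$, so it is $H_n$. Thus
$H_{n+1}$ is $d$ times as long as $H_n$ for all $n$, which is impossible.

So we may assume that $\la_0$ splits $K$. Whenever $\la_n$ splits $K$, it
has an angle in $I_0\cup I_1$, since it is not central. Hence it lies in
an end hole and bounds there an arc $H_n$ that meets $K$. One of the arcs
bounded by $\la_{n+1}$ is $\si(H_n)$, and the other contains $v_1$ or
$v_s$. So $\la_{n+1}$ splits $K$ too, and $H_n$ is defined for all $n$.
As lengths cannot grow forever, $H_{n+1}\ne\si(H_n)$ for some $n$. Then
$H_{n+1}$ contains $v_1$ or $v_s$. By symmetry we may assume that
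$v_1\in H_{n+1}$, so that $\ol{H_{n+1}}\subset A_{\e_1}$.

If $s\ge2$, then $\la_{n+1}$ separates $v_1$ from $v_2$. Its pullback to
the region between $\ell_1$ and $\ell_2$ separates these polygons, so it
is central. If $s=1$, then $\la_{n+1}$ separates $v_1$ from $I_0$. Its
pullback to $A_1$ bounds a subarc of $A_1$ that contains the preimage
$I_1$ of $I_0$, so again it is central.
\end{proof}

\subsection{Realization of extremal majors}

\begin{lem}\label{l:unique}
If $f$ realizes $m$, then the conclusions of Proposition~\ref{p:central}
hold. Moreover, the rays at $\alpha$ and $\beta$ land together if and
only if no polygon of $m$ separates $\si^n(\alpha)$ and $\si^n(\beta)$
for any $n\ge0$. At most one polynomial realizes $m$.
\end{lem}

\begin{proof}
The rays at the vertices of $\ell_j$ land at a critical point, and a ray
pair landing elsewhere cannot cross them. So $m$ is compatible with $f$.
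The dendrite $J(f)$ has uncountably many cutpoints, so there is a generic
leaf, and Lemma~\ref{l:onegen} applies. By
Proposition~\ref{p:central}(2), the components of $J(f)\sm\{c_j\}$ are
the $\ga$-images of the $e_j$ holes of $\ell_j$.

It follows that $\ga(\alpha)\ne\ga(\beta)$ if a polygon separates
$\si^n(\alpha)$ and $\si^n(\beta)$. Conversely, suppose that
$\ga(\alpha)\ne\ga(\beta)$, and join these points by an arc in $J(f)$. By
(R5) there is a least $n\ge0$ such that $f^n$ takes an interior point of
this arc to some $c_j$. Then $f^n$ is injective on the arc. So $c_j$
separates the images of its endpoints, and $\ell_j$ separates
$\si^n(\alpha)$ and $\si^n(\beta)$.

If $f$ and $g$ both realize $m$, their landing maps thus have the same
fibers. Hence the conformal conjugacy between their basins of infinity,
tangent to the identity at infinity, extends to a homeomorphism of the
sphere. By (R4) it is a translation. As $f$ and $g$ are centered, $f=g$.
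\end{proof}

\begin{lem}\label{l:exist}
Every extremal major $m$ is realized by a polynomial $f_m$, and $f_m$
depends continuously on $m$ in each block.
\end{lem}

\begin{proof}
The majors $m(t)$ with rational $t$ are dense in their block. Their
vertices are rational. They are not periodic, since they lie outside $K$
and map into $K$. By (R3) these majors are realized. The connectedness
locus is compact \cite{bh}. So, by uniqueness, it suffices to prove the
following: if $m_k\to m$ within a block, $f_k$ realizes $m_k$, and
$f_k\to f$, then $f$ realizes $m$.

We first construct periodic central $m$-leaves. Let
$(u,u')=\uc\sm\ol{A_0}$, and let $R$ be the region adjacent to $\ell_1$
on the side of this hole. The pair $\{u,u'\}$ is central. Let $Q$ be a
product of two closed arcs, centered at $u$ and $u'$, so short that all
pairs in $Q$ are central. For $\mu\in Q$ and $n\ge1$, form the arc
$U_n(v_1)=(v_1-\delta_-,v_1+\delta_+)$ as in
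Subsection~\ref{ss:central}. The pullback of its endpoints to $R$ is
$$\Phi_n(\mu)=\{u+\delta_+/d,\ u'-\delta_-/d\}.$$
Here $0<\delta_\pm<d^{-n}$, and each of $\delta_\pm$ is an affine
function of one angle of $\mu$, with slope $\pm d^{-n}$. So for large $n$
the map $\Phi_n$ is a contraction of $Q$. Its fixed point $\mu_n$ is an
iterated pullback of itself, hence a periodic $m$-leaf. The angles of
$\mu_n$ tend to $u$ and $u'$ and differ from them.

By (R1), only finitely many periodic rays of $f$ land at parabolic points
or on critical orbits. Choose $n$ so that the rays of $\mu=\mu_n$ are not
among them. Let $\la$ be $\mu$ or an iterated pullback of $\mu$ with
respect to $m$. It is an $m$-leaf with a finite orbit, so it is an
$m_k$-leaf for all large $k$. By Lemma~\ref{l:unique} it is then a leaf
of $f_k$. By the choice of $n$, (R2) applies to both rays of $\la$, so
$\la$ is a leaf of $f$. The other assumptions of
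Proposition~\ref{p:central} hold by (R1) and the choice of $n$. Hence $f$
realizes $m$.
\end{proof}

\begin{lem}\label{l:lower}
We have $\dim B(f_m)\ge\log(s+1)/\log d$.
\end{lem}

\begin{proof}
Write $f=f_m$. For $x\in K_0$ and $y\in K_1$, the arc from $\ga(x)$ to
$\ga(y)$ in $J(f)$ passes through $c_1,\dots,c_s$ in this order. These
points cut it into $s+1$ arcs, which $f$ maps homeomorphically onto the
arcs associated with the successors of $\{x,y\}$. Fix one such pair and
iterate. We obtain nested subdivisions of its arc into $(s+1)^n$ arcs of
level $n$. Match them, preserving order, with the $(s+1)$-adic intervals
of level $n$ in $[0,1]$.

For each $r\in[0,1]$ that is not an $(s+1)$-adic rational, choose a point
in the intersection of the corresponding nested arcs. Let $\alpha(r)$ be
the angle of a ray landing at this point. The point is interior to all
these arcs, so it is a cutpoint and its orbit contains no critical
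points. Hence $\alpha(r)\in B(f)\sm X$.

Suppose that $r$ and $r'$ lie in different intervals of level $n$, and
let $k<n$ be the last level at which they lie in the same interval. Then
some $c_j$ separates the $f^k$-images of the chosen points. So the
itineraries of $\alpha(r)$ and $\alpha(r')$ differ within the first $n$
terms.

Now let $H\subset\uc$ be an arc of length $|H|$, where
$d^{-n-1}\le|H|<d^{-n}$. The maps $\si,\dots,\si^n$ are injective on $H$.
So at most $sn$ points of $H$ are sent to vertices by the maps $\si^k$,
$0\le k<n$. They cut $H$ into at most $sn+1$ arcs, on each of which the
first $n$ terms of the itinerary are constant. Thus
$\{r:\alpha(r)\in H\}$ has outer measure at most $(sn+1)(s+1)^{-n}$. If
$0<\delta<\log(s+1)/\log d$, this is at most a constant times
$|H|^\delta$. Hence the sums $\sum|H|^\delta$ over covers of $B(f)$ by
arcs are bounded away from zero, and $\dim B(f)\ge\delta$.
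\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
Given $f$, let $m$ be the major from Lemma~\ref{l:comp}, and let
$s'\le s$ be the number of its polygons. By Lemmas~\ref{l:generic}
and~\ref{l:sat},
$$\log d\cdot\dim B(f)\le\log\rho(m)\le\log(s'+1)\le\log(s+1).$$
Suppose that equality holds throughout. Then $s'=s$ and $\rho(m)=s+1$, so
$m\in\E$. Since $\dim B(f)>0$, there is a generic leaf by
Lemma~\ref{l:generic}. By Lemma~\ref{l:onegen}, $f$ realizes $m$.

Conversely, let $m\in\E$. By Lemmas~\ref{l:unique}--\ref{l:lower}, the
polynomial $f_m$ exists, is unique, has non-recurrent critical points of
local degrees $d_1,\dots,d_s$, and gives equality. The rays landing at
its critical points determine $m$. So $m\mapsto f_m$ is a continuous
injection of the compact set $\E$, hence a homeomorphism onto its image.
Finally, $\ga$ is injective on $K$ by Proposition~\ref{p:central}(1). So
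the critical value $\ga(v_j)$ has a finite orbit if and only if $v_j$
does, that is, if and only if the vertices of $\ell_j$ are rational.
\end{proof}

\end{document}
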